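\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cube}[1]{\mathrm{Cb}(#1)}
\newcommand{\NLD}{{\boldsymbol\delta}}
\newcommand{\reff}{r_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Dispersion Theorem\\ for Infinite Constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infinite constellation is a code for the Gaussian channel with no power constraint, and its size is measured by its normalized log density (NLD). Ingber, Zamir and Feder showed that in dimension $n$ the best NLD at error probability $\eps$ is $\NLD^*-\sqrt{1/(2n)}\,Q^{-1}(\eps)+\frac{1}{2n}\log n+O(1/n)$, where $\NLD^*$ is Poltyrev's capacity. We give a short proof of the full theorem: the direct part is attained by lattices, and the converse covers the average error probability of arbitrary constellations. Both parts are reduced to one function, the mass of the noise density truncated at a given height, and this function is estimated by one change of variables. The proof needs no regularization of the constellation, and it does not invoke the sphere bound, the Minkowski--Hlawka theorem, the Berry--Esseen theorem or Stirling's formula.
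\end{abstract}

\section{Introduction}

When the input of a Gaussian channel is unconstrained, a code may be spread over all of $\Reals^n$. Such a code is called an infinite constellation (IC), and lattices are the main examples. The role of the rate is played by the normalized log density (NLD) $\NLD=\frac1n\log\gamma$, where $\gamma$ is the number of codewords per unit volume and the logarithm is natural. Poltyrev \cite{Poltyrev} introduced this model and proved that its capacity, for noise variance $\sigma^2$, is $\NLD^*=\frac12\log\frac{1}{2\pi e\sigma^2}$.

In ordinary channel coding, the loss from capacity at a fixed error probability $\eps$ is of order $1/\sqrt n$, with a coefficient determined by the channel dispersion \cite{Strassen,PPV}. Ingber, Zamir and Feder \cite[Theorem~15]{IZF} found the corresponding law for IC's. Writing $\NLD_\eps(n)$ for the best NLD in dimension $n$ and $Q$ for the standard Gaussian tail function, they proved that
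\begin{equation}\label{eqn:main}
\NLD_\eps(n)=\NLD^*-\sqrt{\frac{1}{2n}}\,Q^{-1}(\eps)+\frac{1}{2n}\log n+O\left(\frac1n\right).
\end{equation}

This paper proves \eqref{eqn:main} from the definitions, using only calculus and the basic theorems of integration. The argument has two stages, which we now outline.

\subsection{Finite-Dimensional Bounds}

Let $f$ be the density of the noise vector, and let $V_n$ be the volume of the unit ball. Consider the function and the constant
\[
G(x)=\int_{\Reals^n}\min\{f(\bz),e^{-x}\}\,d\bz,
\qquad
\kappa=\max_{\bz}\,f(\bz)V_n\|\bz\|^n .
\]
We show that at density $\gamma=e^{-x}/\kappa$ the infimum of the error probability lies between $G(x)-\kappa$ and $G(x)$. The upper bound comes from a union bound over a randomly sheared lattice. The lower bound uses only the fact that Voronoi cells are disjoint.

\subsection{Asymptotic Analysis}

With a suitable unit of length, $G$ is the tail of a gamma distribution and $\kappa$ is the peak value of its density. A single substitution shows that $1/\kappa=\sqrt{\pi n}+O(1)$ and that $G$ becomes $Q$ up to an error of $4\kappa$. The two bounds therefore match to the accuracy required in \eqref{eqn:main}. In the density $e^{-x}/\kappa$, the factor $e^{-x}$ gives the capacity and dispersion terms, and the factor $1/\kappa$ gives the term $\frac{1}{2n}\log n$.

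\bigskip

Section~\ref{sec:defs} fixes the notation and records two properties of $G$ and $\kappa$. Section~\ref{sec:previous} compares the proof with earlier work and credits its ingredients. The two bounds are proved in Section~\ref{sec:bounds}, and \eqref{eqn:main} is deduced in Section~\ref{sec:asymptotics}. Section~\ref{sec:summary} contains closing remarks.

\section{Definitions}\label{sec:defs}

\subsection{Notation}

The setting is that of \cite{IZF}. Throughout, $n\ge2$ and $m\triangleq n/2$. We write $|D|$ for the volume of a set $D$, and $\cube{a}\triangleq(-a/2,a/2)^n$. The noise $\bZ$ has independent $N(0,\sigma^2)$ coordinates and density $f$.

An IC is a set $\cS\subset\Reals^n$ for which the number $M(\cS,a)$ of points in $\cube{a}$ is finite for every $a$. The Voronoi cell $W(s)$ consists of the points that are strictly closer to $s\in\cS$ than to every other point of $\cS$. The error probability of $s$ is $P_e(s)\triangleq\Pr\{s+\bZ\notin W(s)\}$.

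\begin{defn}[Density, error probability and optimal NLD]
The density and the average error probability of $\cS$ are
\[
\gamma(\cS)\triangleq\limsup_{a\to\infty}\frac{M(\cS,a)}{a^n},
\qquad
P_e(\cS)\triangleq\limsup_{a\to\infty}\frac{1}{M(\cS,a)}\sum_{s\in\cS\cap\cube{a}}P_e(s).
\]
The optimal NLD $\NLD_\eps(n)$ is the supremum of $\frac1n\log\gamma(\cS)$ over all IC's in $\Reals^n$ with $P_e(\cS)\le\eps$.
\end{defn}

The density of a lattice is the reciprocal of its determinant. All of its points have the same error probability, so its average and maximal error probabilities both equal $P_e(0)$.

Multiplying the IC and the noise by $c>0$ preserves the error probability and subtracts $\log c$ from both $\NLD$ and $\NLD^*$. We may therefore assume from now on that $2\pi\sigma^2=1$, so that
\[
f(\bz)=e^{-\pi\|\bz\|^2},\qquad \NLD^*=-\tfrac12 .
\]

\subsection{The Truncated Noise Density}

For $x\ge0$, the set $\{f>e^{-x}\}$ is a ball of radius $\sqrt{x/\pi}$. Define
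\begin{align*}
G(x)&\triangleq\int_{\Reals^n}\min\{f(\bz),e^{-x}\}\,d\bz,\\
p(x)&\triangleq e^{-x}\,\big|\{f>e^{-x}\}\big|=V_n\pi^{-m}x^me^{-x},\\
\kappa&\triangleq\max_{x\ge0}p(x)=p(m).
\end{align*}
The value of $V_n$ will not be needed. Two properties follow at once. First, for every $\bz$,
\begin{equation}\label{eqn:peak}
f(\bz)V_n\|\bz\|^n=p(\pi\|\bz\|^2)\le\kappa .
\end{equation}
Second, $\min\{f(\bz),e^{-x}\}=\int_x^\infty e^{-w}1_{\{f(\bz)>e^{-w}\}}\,dw$, and integrating over $\bz$ gives
\begin{equation}\label{eqn:tail}
G(x)=\int_x^\infty p(w)\,dw .
\end{equation}
Since $f\le1$ we have $G(0)=1$, so $p$ is a probability density.

\section{Previous Results}\label{sec:previous}

Nothing in this section is used in the proofs.

\subsection{Known Proofs of the Dispersion Theorem}

The direct part in \cite{IZF} derives a maximum likelihood (ML) bound from the Minkowski--Hlawka theorem, and then estimates the resulting integral. The converse starts from the sphere bound for a single cell and extends it to regular IC's by convexity. A general IC is then replaced by a regular one, made of spaced copies of a finite piece. Both parts end with the Berry--Esseen theorem and Stirling's formula. Table~\ref{tab:compare} lists these steps and what takes their place here.

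\begin{table}[ht]
\centering
\caption{Steps in the proof of the dispersion theorem}\label{tab:compare}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.52\textwidth}|p{0.40\textwidth}}
In \cite{IZF} & In this paper\\\hline
Minkowski--Hlawka theorem (quoted) and ML bound (Theorems 4, 5) & A random shear and a Riemann sum (Theorem~\ref{thm:direct})\\
Choice of a radius and estimate of the ML integral (Lemmas 6, 9) & The inequality \eqref{eqn:peak}\\
Sphere bound, mean cell volume, convexity and regularization (Theorems 2, 7, 8; Lemmas 2--4; Appendices B--D) & Disjointness of the cells (Theorem~\ref{thm:converse})\\
Berry--Esseen theorem and Stirling's formula (both quoted; Lemma 8, Appendix F) & One substitution (Lemma~\ref{lem:key})
\end{tabular}
\end{table}

Vituri and Feder \cite{VF} extended the dispersion theorem to fading channels, with remainder $O(\frac{\log n}{n})$. Their converse also goes through the sphere bound and regularization. Domb and Feder \cite{DF} obtained dispersion expressions for specific lattice sequences from their distance spectra. We know of no earlier proof of the full statement \eqref{eqn:main} that is simpler than the one in \cite{IZF}.

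\subsection{Known Techniques}

Each ingredient of our proof has a precedent.
\begin{itemize}
\item Averaging over sheared lattices is the method by which Davenport and Rogers \cite{DR} proved Hlawka's theorem. We need it only for balls, where it takes a few lines. Lattice averages were applied to coding in \cite{Poltyrev,Loeliger}, and the union bound for a fixed noise vector is the one behind the ML bound of \cite{IZF}.
\item The function $G$ has the form of the dependence testing bound of \cite{PPV}. Gaining $\frac12\log n$ from a factor of order $1/\sqrt n$ in the pairwise error probability is familiar from the analysis of the random coding union bound; see \cite{TT}. Here that factor is $\kappa$.
\item Theorem~\ref{thm:converse} is a converse of the information-spectrum and hypothesis-testing type \cite{VH,PPV}, in the variational form studied in \cite{EF}. Anantharam and Baccelli \cite{AB} bounded the probability of a cell by its volume times a density level, in order to prove the capacity converse for stationary point processes.
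\item The density $p$ is that of one half of a $\chi^2$ variable with $n+2$ degrees of freedom. Ordentlich \cite{Ordentlich} expresses the error probability of a lattice through this variable.
\item The substitution in Lemma~\ref{lem:key} is classical. It is used for the incomplete gamma function \cite{Temme} and in short proofs of Stirling's formula \cite{Lou,Ahle}. The estimate \eqref{eqn:kappa} is a form of that formula, and \cite{Ahle} has a sharper one.
\end{itemize}
Our contribution is to reduce both parts of \eqref{eqn:main} to the same pair $(G,\kappa)$, with a converse that applies directly to an arbitrary IC.

\section{Bounds in a Fixed Dimension}\label{sec:bounds}

We first prove an achievability bound for lattices, and then a converse bound for all IC's.

\subsection{Sheared Lattice Bound}

\begin{theorem}\label{thm:direct}
If $x\ge0$ and $G(x)<\eps$, then there is a lattice $\Lambda\subset\Reals^n$ with density $e^{-x}/\kappa$ and $P_e(\Lambda)<\eps$.
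\end{theorem}

\begin{IEEEproof}
Put $\gamma=e^{-x}/\kappa$. For a positive integer $L$, define $h$ by $L^{n-1}h=1/\gamma$. Let $\bU$ be uniform on $[0,1)^{n-1}$, and consider the random lattice
\[
\Lambda_L\triangleq\left\{\big(L(\bk+j\bU),\,jh\big):\ \bk\in\Integers^{n-1},\ j\in\Integers\right\}.
\]
Its determinant is $L^{n-1}h$, so its density is $\gamma$. We call the points with a given $j$ the $j$-th layer.

Fix $\bz\in\Reals^n$, and let $q_L(\bz)$ be the probability, over $\bU$, that $\bz\notin W(0)$. This event occurs exactly when the closed ball $B$ with center $\bz$ and radius $\|\bz\|$ contains a nonzero point of $\Lambda_L$. Let $A(t)$ be the $(n-1)$-dimensional volume of the slice of $B$ whose last coordinate is $t$.

Once $L>2\|\bz\|$, layer $0$ has no nonzero point in $B$. For $j\ne0$, the vector $j\bU$ is uniform modulo $\Integers^{n-1}$, so layer $j$ is a uniformly shifted copy of the grid $L\Integers^{n-1}$. The expected number of its points in $B$ is thus $A(jh)/L^{n-1}=\gamma hA(jh)$. By the union bound,
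\[
q_L(\bz)\le\gamma\sum_{j\in\Integers}hA(jh).
\]
The function $A$ is continuous with compact support, and $h\to0$ as $L\to\infty$. Hence this Riemann sum tends to $|B|=V_n\|\bz\|^n$. It follows that
\begin{align}
\limsup_{L\to\infty}\EE[P_e(\Lambda_L)]
&\overset{(a)}{=}\limsup_{L\to\infty}\int f(\bz)q_L(\bz)\,d\bz\nonumber\\
&\overset{(b)}{\le}\int f(\bz)\min\{1,\gamma V_n\|\bz\|^n\}\,d\bz\label{eqn:ML}\\
&\overset{(c)}{\le}\int\min\{f(\bz),\gamma\kappa\}\,d\bz=G(x)<\eps,\nonumber
\end{align}
where $(a)$ is Fubini's theorem, $(b)$ is Fatou's lemma applied to $f\cdot(1-q_L)\ge0$, and $(c)$ is \eqref{eqn:peak}. So $P_e(\Lambda_L)<\eps$ for some $L$ and some value of $\bU$.
\end{IEEEproof}

\subsection{Converse Bound for Arbitrary IC's}

\begin{theorem}\label{thm:converse}
For every IC $\cS$ with density $\gamma\in(0,\infty]$ and every $x\ge0$,
\[
P_e(\cS)\ge G(x)-\frac{e^{-x}}{\gamma}.
\]
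\end{theorem}

\begin{IEEEproof}
Let $g\triangleq\min\{f,e^{-x}\}$ and fix $b>0$. For $s\in\cS$ put $D(s)\triangleq W(s)\cap(s+\cube{b})$. Using first $f\ge g$ and then $g\le e^{-x}$, we get
\[
P_e(s)\ge\int_{(s+\cube{b})\setminus D(s)}g(\bv-s)\,d\bv\ge\int_{\cube{b}}g(\bz)\,d\bz-e^{-x}|D(s)| .
\]
For $s\in\cS\cap\cube{a}$ the sets $D(s)$ are disjoint subsets of $\cube{a+b}$. Therefore
\[
\frac{1}{M(\cS,a)}\sum_{s\in\cS\cap\cube{a}}P_e(s)\ge\int_{\cube{b}}g(\bz)\,d\bz-e^{-x}\frac{(a+b)^n}{M(\cS,a)} .
\]
Take the $\limsup$ of both sides as $a\to\infty$. Since $\liminf_{a\to\infty}(a+b)^n/M(\cS,a)=1/\gamma$, this gives $P_e(\cS)\ge\int_{\cube{b}}g-e^{-x}/\gamma$. Now let $b\to\infty$.
\end{IEEEproof}

\bigskip

Two notes, not needed below, relate these bounds to those of \cite{IZF}.
\begin{itemize}
\item Define $\reff$ by $V_n\reff^n=1/\gamma$ and take $x=\pi\reff^2$. Then $G(x)=e^{-x}/\gamma+\Pr\{\|\bZ\|>\reff\}$. So Theorem~\ref{thm:converse} contains the sphere bound for general IC's \cite[Theorem~8]{IZF}.
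\item The integral in \eqref{eqn:ML} is the ML bound \cite[Theorem~5]{IZF} at its optimal radius. Step $(c)$ weakens it, but by too little to affect \eqref{eqn:main}.
\end{itemize}

\section{Asymptotics at a Fixed Error Probability}\label{sec:asymptotics}

\subsection{The Dispersion Theorem}

\begin{theorem}[Ingber, Zamir and Feder \cite{IZF}]\label{thm:main}
Fix $\eps\in(0,1)$. As $n\to\infty$,
\[
\NLD_\eps(n)=\NLD^*-\sqrt{\frac{1}{2n}}\,Q^{-1}(\eps)+\frac{1}{2n}\log n+O\left(\frac1n\right),
\]
where the implied constant depends only on $\eps$. The same expansion holds if only lattices are allowed, and hence also for the maximal error probability.
\end{theorem}

\subsection{A Key Lemma}

It remains to estimate $G$ and $\kappa$. We do both by changing to a variable in which $p$ has exactly the Gaussian shape.

\begin{lem}\label{lem:key}
For every $y\in\Reals$ there is a number $x(y)>0$ such that
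\begin{align}
\left|x(y)-m-\sqrt m\,y\right|&\le y^2/2,\label{eqn:x}\\
\left|G(x(y))-Q(y)\right|&\le4\kappa.\label{eqn:G}
\end{align}
Moreover,
\begin{equation}\label{eqn:kappa}
\left|1/\kappa-\sqrt{\pi n}\right|\le2 .
\end{equation}
\end{lem}

\begin{IEEEproof}
The function $p$ increases strictly from $0$ to $\kappa$ on $[0,m]$, and then decreases strictly to $0$. So there is a continuous increasing bijection $y\mapsto x=x(y)$ from $\Reals$ onto $(0,\infty)$, with $x(0)=m$, such that $p(x)=\kappa e^{-y^2/2}$. Explicitly,
\begin{equation}\label{eqn:subst}
\frac{y^2}{2}=x-m-m\log\frac xm .
\end{equation}
As a function of $x$, the right side vanishes at $m$, has derivative $(x-m)/x$, and has second derivative $m/x^2$. For $y\neq0$, Taylor's theorem and implicit differentiation of \eqref{eqn:subst} therefore give
\[
y=\frac{\sqrt m\,(x-m)}{\xi},
\qquad
x'(y)=\frac{xy}{x-m}=\frac{\sqrt m\,x}{\xi},
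\]
for some $\xi$ between $m$ and $x$. Hence
\begin{equation}\label{eqn:derivative}
\left|x'(y)-\sqrt m\right|=\frac{\sqrt m\,|x-\xi|}{\xi}\le\frac{\sqrt m\,|x-m|}{\xi}=|y| .
\end{equation}
By the mean value theorem, $x(\cdot)$ is then continuously differentiable at $0$ as well. Integrating \eqref{eqn:derivative} between $0$ and $y$ proves \eqref{eqn:x}.

Substituting $w=x(t)$ in \eqref{eqn:tail} gives $G(x(y))=\kappa\int_y^\infty e^{-t^2/2}x'(t)\,dt$. Since $\sqrt m\int_y^\infty e^{-t^2/2}dt=\sqrt{\pi n}\,Q(y)$, \eqref{eqn:derivative} yields
\begin{equation}\label{eqn:both}
\left|G(x(y))-\kappa\sqrt{\pi n}\,Q(y)\right|\le\kappa\int_{-\infty}^\infty|t|e^{-t^2/2}\,dt=2\kappa .
\end{equation}
As $y\to-\infty$, both $G(x(y))$ and $Q(y)$ tend to $1$. So $|1-\kappa\sqrt{\pi n}|\le2\kappa$, which is \eqref{eqn:kappa}. Combining this last inequality with \eqref{eqn:both} and $0\le Q(y)\le1$ gives \eqref{eqn:G}.
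\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{IEEEproof}
By \eqref{eqn:kappa}, $\kappa=O(1/\sqrt n)$ and $\log(1/\kappa)=\frac12\log n+O(1)$. Take $n$ so large that $5\kappa<\min\{\eps,1-\eps\}$, and set
\[
y_\pm\triangleq Q^{-1}(\eps\pm5\kappa),\qquad x_\pm\triangleq x(y_\pm),\qquad\gamma_\pm\triangleq e^{-x_\pm}/\kappa .
\]
Since $Q^{-1}$ is differentiable at $\eps$, we have $y_\pm=Q^{-1}(\eps)+O(1/\sqrt n)$. Then \eqref{eqn:x} gives $x_\pm=m+\sqrt m\,Q^{-1}(\eps)+O(1)$. Recalling that $m=n/2$ and $\NLD^*=-\frac12$, we obtain for both signs
\begin{equation}\label{eqn:gammapm}
\frac1n\log\gamma_\pm=\NLD^*-\sqrt{\frac{1}{2n}}\,Q^{-1}(\eps)+\frac{1}{2n}\log n+O\left(\frac1n\right).
\end{equation}

\emph{Direct part:} By \eqref{eqn:G}, $G(x_-)\le\eps-\kappa<\eps$. Theorem~\ref{thm:direct} provides a lattice with density $\gamma_-$ and error probability less than $\eps$.

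\emph{Converse part:} By \eqref{eqn:G}, $G(x_+)\ge\eps+\kappa$. Let $\cS$ be any IC with density $\gamma>0$ and $P_e(\cS)\le\eps$. Theorem~\ref{thm:converse} gives $\eps\ge\eps+\kappa-e^{-x_+}/\gamma$, that is, $\gamma\le\gamma_+$.

The optimal density, over lattices or over all IC's, thus lies between $\gamma_-$ and $\gamma_+$. The theorem follows from \eqref{eqn:gammapm}.
\end{IEEEproof}

\section{Summary}\label{sec:summary}

We proved the dispersion theorem for infinite constellations, including its logarithmic term and its $O(1/n)$ remainder, from two finite-dimensional bounds and one calculus lemma. The proof is short because one gamma density $p$ serves both directions. Its tail $G$ bounds the optimal error probability from above and from below. Its peak $\kappa$ controls the gap between these bounds, the error of the normal approximation and the term $\frac{1}{2n}\log n$. The expansions of \cite{IZF} at a fixed NLD are separate results, and were not treated here.

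\end{document}
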